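# Posterior contraction in the Shape Invariant Model: sharp rates for every regularity of the shift law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ randomly shifted copies of a shape $f^0$ in white noise, the law $g^0$ of the shifts being unknown. We estimate the law of one curve in Hellinger distance. For a shape of Sobolev regularity $s>0$ and a shift law of Sobolev regularity $\nu$, possibly negative, we determine the minimax rate with no logarithmic loss. It has three regimes and ranges from $n^{-s/(2s+1)}$ to $n^{-(4s+1)/(8s+4)}$. It is attained by one explicit prior, which depends neither on $n$ nor on the regularities. For every individual $g^0$, the same posterior is within a logarithmic factor of the best procedure that knows $g^0$. We finally show that the exact price of not knowing $g^0$ is a factor $(\log n)^{(2s+1)/(2s+2)}$ on the squared risk.

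## 1. Introduction

The Shape Invariant Model (SIM) describes a sample of noisy curves which share one shape $f^0$, each curve being translated at random according to a law $g^0$. It is the simplest model of geometric variability in functional data, and a usual test case for curve registration and alignment.

Most of the literature concerns the recovery of the shape or of the shifts. Self-modeling regression is studied in [12], and a semiparametric Bayesian analysis is given in [6]. When $g^0$ is known, [4] treats the estimation of $f^0$ as a deconvolution problem. In finite dimension the model is called multi-reference alignment, and its difficulty is described by low-order moments [1, 2].

The closest work is that of Bontemps and Gadat [5], who estimate the law $\mathbb P_{f^0,g^0}$ of one curve when both objects are unknown. Their Theorem 2.2 gives posterior contraction in Hellinger distance at the rate $n^{-s/(2s+2)}\log n$, for a shape of regularity $s\ge1$ and an arbitrary $g^0$, adaptively when $s\le3$. When $g^0$ has a known regularity $\nu$, their Theorem 2.3 gives, up to a logarithm, the rate
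$$n^{-\left[\frac{\nu}{2\nu+1}\wedge\frac{s}{2s+2}\wedge\frac38\right]}.$$
They leave the minimax rate open, and we know of no better published bound.

In these results the regularity of $g^0$ brings no gain. We show that it brings a polynomial one, because a spread-out shift law hides the high frequencies of the shape. We measure this effect by an effective dimension attached to each $g^0$, which yields matching upper and lower bounds.

Several of our tools are borrowed. Bounding divergences between Gaussian mixtures by moment tensors is the method of [2, 7]; see [10, 13] for comparisons between these divergences. The use of summable powers of a discrete prior goes back to [3, 17, 19]. Adaptation without logarithms was obtained in regular models in [8]. We also use Maurey's empirical method [14], random hyperplanes [15] and Warren's bound on sign patterns [18].

Section 2 describes the model and the prior, and states the results. Section 3 proves the posterior contraction and Section 4 the lower bounds. Section 5 computes the price of an unknown shift law. We close with some open questions. Technical lemmas are proved in the appendices.

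## 2. Model, notations and main results

### 2.1. Statistical settings

**Shape Invariant Model.** We observe $Y=(Y_1,\dots,Y_n)$, where
$$dY_j(x)=f^0(x-\tau_j)\,dx+dW_j(x),\qquad x\in[0,1].$$
The shape is complex valued and $1$-periodic. The shifts are i.i.d. with law $g^0$ in the set $\mathfrak M$ of probability measures on $\mathbb R/\mathbb Z$. The $W_j$ are independent standard complex Brownian motions, independent of the shifts.

**Mixture representation.** We identify $f$ with its Fourier coefficients $\theta$, and set $\hat g_k=\int e^{-2\pi\mathrm ik\tau}dg(\tau)$. The Fourier coefficients of one curve are
$$y_k=(\theta\bullet\tau)_k+\xi_k,\qquad(\theta\bullet\tau)_k=\theta_ke^{-2\pi\mathrm ik\tau},$$
with $\xi_k$ i.i.d. standard complex Gaussian. Let $\mathbb W$ be the law of $\xi$ and $\|\cdot\|_r$ the norm of $L^r(\mathbb W)$. The law $\mathbb P_{\theta,g}$ has the $\mathbb W$-density
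$$p_{\theta,g}=\int E_{\theta\bullet\tau}\,dg(\tau),\qquad E_a(y)=\exp\Big(2\,\mathrm{Re}\sum_k\bar a_ky_k-\|a\|^2\Big).$$
We keep this notation when $g$ is a complex measure. For $g\in\mathfrak M$, Jensen's inequality gives
$$\int p_{\theta,g}^{\,r}\,d\mathbb W\le e^{r(r-1)\|\theta\|^2},\qquad r\notin(0,1).\tag{2.1}$$

**Functional classes.** Write $\langle k\rangle=1+|k|$. For $s>0$ and $\nu>-1/2$, let
$$\mathcal H_s(R)=\Big\{\theta:\sum_k\langle k\rangle^{2s}|\theta_k|^2\le R^2\Big\},\qquad\mathfrak M_\nu(A)=\Big\{g\in\mathfrak M:\sum_{k\ne0}|k|^{2\nu}|\hat g_k|^2\le A^2\Big\}.$$
Negative values of $\nu$ allow singular laws. Below $-1/2$, the sum is bounded over all of $\mathfrak M$. We therefore close the scale with the convention $\mathfrak M_{-1/2}(A):=\mathfrak M$.

**Risks.** We use $d_H(P,P')=\|\sqrt p-\sqrt{p'}\|_2$ and $\chi^2(P,P')=\int(p-p')^2/p'\,d\mathbb W$. For $G\subset\mathfrak M$, set
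$$\mathcal R_n(G)=\inf_{\hat P}\ \sup_{\theta\in\mathcal H_s(R),\,g\in G}\mathbb E_{\theta,g}\,d_H^2(\hat P,\mathbb P_{\theta,g}).$$
Thus $\mathcal R_n(\{g\})$ is the minimax risk when $g$ is known. Constants, including those in $\lesssim$ and $\asymp$, depend only on $(s,R)$, and on $(\nu,A)$ when a class $\mathfrak M_\nu(A)$ is involved. The same holds for the meaning of "$n$ large".

### 2.2. Effective dimension of a shift law

Let $\mathcal B_s$ be the set of even sequences $b\ge0$ on $\mathbb Z$ such that $\sum_l\langle l\rangle^{2s}b_l\le1$. Define
$$D(g,\epsilon)=\max_{b\in\mathcal B_s}\#\big\{k:(b*|\hat g|^2)_k>\epsilon^2\langle k\rangle^{2s}\big\},\qquad\epsilon_n(g)=\inf\{\epsilon>0:D(g,\epsilon)\le n\epsilon^2\}.$$
The integer $D(g,\epsilon)$ counts the frequencies of the shape that can be visible at accuracy $\epsilon$. It is nonincreasing in $\epsilon$. Hence, for $\alpha>0$, $c<1/4$ and $N=\lceil n^{1/(2\alpha+1)}\rceil$,
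$$D(g,cN^{-\alpha})\ge N/16\quad\Longrightarrow\quad\epsilon_n(g)\ge cN^{-\alpha}.\tag{2.2}$$
Uniformly in $g\in\mathfrak M$, we have
$$n^{-\frac{4s+1}{8s+4}}\lesssim\epsilon_n(g)\lesssim n^{-\frac s{2s+1}}.\tag{2.3}$$
The upper bound follows from $b*|\hat g|^2\le1$, which gives $D(g,\epsilon)\le2\epsilon^{-1/s}$. For the lower bound, take $b_l=\langle N\rangle^{-2s}/(2N+1)$ for $|l|\le N$ and zero elsewhere. Since $b*|\hat g|^2\ge b$, (2.2) applies with $\alpha=2s+1/2$.

### 2.3. Bayesian prior

Let $\lambda(i)=1/(i(i+1))$ for $i\ge1$, and let $\lambda'(z)\propto(1+|z|)^{-3}$ be a probability on $\mathbb Z+\mathrm i\mathbb Z$. A *description* $\gamma$ is the list of the following draws, which are independent within each step.

**Step 1: scales.** Draw $i,j,N,q$ and $m+1$ from $\lambda$. Put $t=i/j$ and $r_k=2^{-j}\langle k\rangle^t$.

**Step 2: active frequencies.** Put each $k\in\mathbb Z$ in a set $S_1$ with probability $\frac12\min(1,N^2/\langle k\rangle^2)$. Draw $\varphi_1,\dots,\varphi_m$ uniformly in $q^{-1}\mathbb Z/\mathbb Z$, and $l_1,\dots,l_m$ uniformly in $\{-q,\dots,q\}$. Set
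$$\tilde J_k=\frac1m\sum_{b=1}^m\Big|\frac1m\sum_{a=1}^me^{-2\pi\mathrm i(k+l_b)\varphi_a}\Big|^2,\qquad S_2=\{k:\tilde J_k>r_k^2\},$$
with $S_2=\emptyset$ if $m=0$. The set $S=S_1\cup S_2$ is almost surely finite.

**Step 3: coefficients.** For $k\in S$, draw $e_k+1$ from $\lambda$, and $z_k,z_k'$ from $\lambda'$. Set
$$\theta^\gamma_k=z_k\,2^{-e_k}|S|^{-1/2}\langle k\rangle^{-t},\qquad c_k=r_kz_k',$$
both being zero outside $S$. Let $g^\gamma$ be a fixed minimiser over $\mathfrak M$ of $\sup_k|\hat g_k-c_k|/r_k$. It exists by weak compactness.

There are countably many descriptions. If $w(\gamma)$ is the probability of $\gamma$, the prior $\Pi$ gives to $P_\gamma=\mathbb P_{\theta^\gamma,g^\gamma}$ a mass proportional to $w(\gamma)^4$. It involves none of $n,s,R,\nu,A$. The set $S_2$ will only be needed when $\nu\le-s$.

### 2.4. Main results

For $s>0$ and $\nu\ge-1/2$, define $\alpha$ and $\delta_n=n^{-\alpha/(2\alpha+1)}$ as follows.

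| Range | $\alpha$ | $\delta_n$ |
|---|---|---|
| $\nu\ge s$ | $2s+\frac12$ | $n^{-(4s+1)/(8s+4)}$ |
| $-s\le\nu\le s$ | $s+\nu+\frac12$ | $n^{-(2s+2\nu+1)/(4s+4\nu+4)}$ |
| $\nu\le-s$ | $s/(-2\nu)$ | $n^{-s/(2s-2\nu)}$ |

**Theorem 2.1.** *Let $s,R,A>0$ and $\nu\ge-1/2$.*

*i) There exists $M$ such that, for $n$ large,*
$$\sup_{\theta\in\mathcal H_s(R),\,g\in\mathfrak M_\nu(A)}\mathbb E_{\theta,g}\,\Pi\big(P:d_H(P,\mathbb P_{\theta,g})>M\delta_n\mid Y\big)\le e^{-n\delta_n^2}.$$

*ii) We have $\mathcal R_n(\mathfrak M_\nu(A))\asymp\delta_n^2$, and the posterior mean attains this order. No sequence of priors gives uniform contraction at a rate $o(\delta_n)$.*

The endpoint $\nu=-1/2$ is the setting of Theorem 2.2 in [5], and gives $n^{-s/(2s+1)}$. This is only the worst case: the same posterior is polynomially faster for every $\nu>-1/2$. In the setting $s\ge1$, $\nu\ge1/2$ of Theorem 2.3 in [5], our exponent is at least $2/5$, whereas theirs never exceeds $3/8$. For $s=\nu=1$ the two exponents are $5/12$ and $1/4$.

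The next result needs no class of shift laws.

**Theorem 2.2.** *For $n$ large and every $g\in\mathfrak M$,*
$$\epsilon_n(g)^2\lesssim\mathcal R_n(\{g\})\le\sup_{\theta\in\mathcal H_s(R)}\mathbb E_{\theta,g}\int d_H^2(P,\mathbb P_{\theta,g})\,d\Pi(P\mid Y)\lesssim\epsilon_n(g)^2\log n.$$

One may hope to match $\mathcal R_n(\{g\})$ for all $g$ at once, with no logarithm. This is impossible, and the loss can be computed.

**Theorem 2.3.** *For all $s,R>0$,*
$$\inf_{\hat P}\ \sup_{g\in\mathfrak M}\ \frac{\sup_{\theta\in\mathcal H_s(R)}\mathbb E_{\theta,g}\,d_H^2(\hat P,\mathbb P_{\theta,g})}{\mathcal R_n(\{g\})}\asymp(\log n)^{\frac{2s+1}{2s+2}}.$$
*The upper bound is attained by the posterior mean for a second prior, which depends on $(n,s,R)$.*

## 3. Proof of the posterior contraction

### 3.1. Neighbourhoods of the true law

To $\theta\in\mathcal H_s(R)$ and $g\in\mathfrak M$ we attach the even sequences
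$$\mu_l=|\theta_l|^2+|\theta_{-l}|^2,\qquad\kappa=e^{-12\|\theta\|^2}\sum_{d\ge0}\frac{6^d}{d!}\,\mu^{*d},\qquad J=\kappa*|\hat g|^2.$$
The sequence $\kappa$ is a compound Poisson law on $\mathbb Z$. The number $J_k$ bounds the sensitivity of the law to $\theta_k$. The next two lemmas are proved in Appendix A.

**Lemma 3.1.** *If $|\theta'_k|\le|\theta_k|$ for all $k$ and $g'$ is a complex measure, then*
$$\|p_{\theta,g}-p_{\theta',g'}\|_4^2\lesssim\sum_k|\theta_k-\theta'_k|^2J_k+\sum_k\kappa_k|\hat g_k-\hat g'_k|^2.$$
*If $g'\in\mathfrak M$, the same bound holds for $\chi^2(\mathbb P_{\theta,g},\mathbb P_{\theta',g'})$.*

**Lemma 3.2.** *We have $|\hat g_k|^2\lesssim J_k\le1$ and $\sum_l\langle l\rangle^{2s}\kappa_l\lesssim1$. If $g\in\mathfrak M_\nu(A)$ with $\nu>-1/2$, then*
$$\sum_k\langle k\rangle^{2(\nu\wedge s)}J_k\lesssim1.$$

### 3.2. A bound for discrete priors

**Lemma 3.3.** *Let $\Pi(\gamma)\propto w(\gamma)^4$ be a prior on countably many laws $P_\gamma$ with positive densities, and let $P^0$ be the true law. Assume that $\sum_\gamma w(\gamma)e^{-nd_H^2(P_\gamma,P^0)/8}\le B$. For any $\gamma^*$, writing $\chi^2=\chi^2(P^0,P_{\gamma^*})$, we have*
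$$\mathbb E\,\Pi\big(d_H(P_\gamma,P^0)>r\mid Y\big)\le\frac B{w(\gamma^*)}\,e^{n\chi^2/4-nr^2/8},$$
$$\mathbb E\int d_H^2(P_\gamma,P^0)\,d\Pi(\gamma\mid Y)\le2\chi^2+\frac8n\Big(1+\log^+\frac B{w(\gamma^*)}\Big).$$
*The second bound also holds for the risk of the posterior mean.*

*Proof.* Let $\Lambda_\gamma$ be the likelihood ratio of the sample with respect to $P^0$. Since $\min(1,x)\le x^{1/4}$,
$$\Pi(\gamma\mid Y)\le\frac{w(\gamma)}{w(\gamma^*)}\Big(\frac{\Lambda_\gamma}{\Lambda_{\gamma^*}}\Big)^{1/4}.$$
By Hölder's inequality,
$$\mathbb E(\Lambda_\gamma/\Lambda_{\gamma^*})^{1/4}\le(\mathbb E\Lambda_\gamma^{1/2})^{1/2}(\mathbb E\Lambda_{\gamma^*}^{-1})^{1/4}\le e^{-nd_H^2(P_\gamma,P^0)/4+n\chi^2/4}.$$
Summing over $\gamma$ gives the first bound. Integrating in $r^2$ gives the second. The last claim follows from the convexity of $d_H^2$. ∎

For the prior of Section 2.3 we can take $B=1$.

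### 3.3. Prior mass estimates

We call *cost* of a draw the negative logarithm of its probability. Fix $\theta\in\mathcal H_s(R)$, $g\in\mathfrak M$ and an integer $j\ge2/s$. In Step 1 we always choose $i=\lfloor js\rfloor$, and we write
$$\epsilon=2^{-j},\qquad x_k=J_k/r_k^2,\qquad\mathcal K=\{k:r_k<1\}.$$
Outside $\mathcal K$ we have $x_k\le1$. Since $s/2\le t\le s<t+1/j$, we have $\langle k\rangle^{s-t}\le2^{2/s}$ on $\mathcal K$. Therefore
$$r_k\le\epsilon\langle k\rangle^s\ \text{ on }\mathbb Z,\qquad r_k\gtrsim\epsilon\langle k\rangle^s\ \text{ and }\ \langle k\rangle\lesssim\epsilon^{-1/s}\ \text{ on }\mathcal K.\tag{3.1}$$

**Proposition 3.1.** *Assume that $S\supset\{k:x_k>6\}$. Then some outcome of Step 3 satisfies $\chi^2(\mathbb P_{\theta,g},P_\gamma)\lesssim\epsilon^2$ and has cost*
$$\lesssim|S|+\sum_k\log^+x_k.$$

*Proof.* For $k\in S$, let $e_k\ge0$ be the smallest integer with $4^{e_k}\ge x_k$. Obtain $z_k$ and $z_k'$ from
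$$2^{e_k}|S|^{1/2}\langle k\rangle^t\theta_k\qquad\text{and}\qquad\hat g_k/r_k$$
by rounding real and imaginary parts towards zero. Then $|\theta^\gamma_k|\le|\theta_k|$, and
$$\sum_k|\theta_k-\theta^\gamma_k|^2J_k\le\sum_{k\in S}\frac{2\epsilon^2}{|S|}+6\sum_{k\notin S}|\theta_k|^2r_k^2\le(2+6R^2)\epsilon^2.$$
We have $|\hat g_k-c_k|\le\sqrt2\,r_k$ on $S$, and $|\hat g_k|\lesssim\sqrt{J_k}\lesssim r_k$ outside $S$. By the definition of $g^\gamma$, it follows that $|\hat g_k-\hat g^\gamma_k|\lesssim r_k$ for all $k$. Hence
$$\sum_k\kappa_k|\hat g_k-\hat g^\gamma_k|^2\lesssim\epsilon^2\sum_k\langle k\rangle^{2s}\kappa_k\lesssim\epsilon^2,$$
and Lemma 3.1 gives the bound on $\chi^2$.

Finally $|z_k'|\lesssim2^{e_k}$, so the cost at frequency $k$ is $\lesssim1+e_k+|S|^{1/2}\langle k\rangle^s|\theta_k|$. We have $e_k\le1+\log^+x_k$, and the last terms sum to at most $R|S|$ by the Cauchy–Schwarz inequality. ∎

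The next lemma controls the cost of the active set.

**Lemma 3.4.** *Let $a>0$, and let $u_k>0$ satisfy $\#\{k:u_k\le y\}\lesssim Ny$ for all $y>0$. Assume that*
$$\sum_{k\in\mathcal K}\min(u_k^a,u_k^{2a})\,x_k\lesssim N.$$
*Then $S=\{k:x_k>1\}$ satisfies $|S|+\sum_k\log^+x_k\lesssim N$. If each $k$ is selected independently with probability $\frac12\min(1,u_k^{-2})$, the cost of $S$ is $\lesssim N$. The constants may depend on $a$.*

*Proof.* Integrating the counting assumption gives
$$\sum_k\log^+(1/u_k)+\sum_k\min(1,u_k^{-2})\lesssim N.$$
With $\phi_k=\min(u_k^a,u_k^{2a})$, we have $\log^+x_k\le\phi_kx_k+2a\log^+(1/u_k)$. Hence $\sum_k\log^+x_k\lesssim N$.

If $k\in S$ and $u_k\ge1$, then $1+\log u_k\le(1+1/a)\phi_kx_k$. There are $O(N)$ indices with $u_k<1$. Thus $\sum_{k\in S}(1+\log^+u_k)\lesssim N$. To conclude, note that the cost of $S$ is at most
$$\sum_{k\in S}(\log2+2\log^+u_k)+\sum_k\min(1,u_k^{-2}).\qquad∎$$

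### 3.4. Upper bounds in Theorems 2.1 and 2.2

All the integers chosen below in Step 1 are bounded by a power of $n$, so this step costs $O(\log n)$.

**Proof of the upper bound in Theorem 2.2.** Take $m=0$, $N=q=1$ and $S=S_1=\{k:x_k>1\}$. A constant multiple of $\kappa$ belongs to $\mathcal B_s$. By (3.1), $|S|\le D(g,c_1\epsilon)$ for some constant $c_1>0$.

Choose $j$ such that $\epsilon_n(g)<c_1\epsilon\le2\epsilon_n(g)$. Then $|S|\lesssim n\epsilon^2$. By (2.3) and (3.1), both $\log\langle k\rangle$ and $\log x_k$ are $O(\log n)$ on $S$. With Proposition 3.1, the total cost is $\lesssim n\epsilon^2\log n$, and Lemma 3.3 concludes. ∎

**Proof of the upper bounds in Theorem 2.1.** Take $N=\lceil n^{1/(2\alpha+1)}\rceil$ and $\epsilon=2^{-j}\asymp N^{-\alpha}$. Then $\epsilon\asymp\delta_n$ and $n\epsilon^2\asymp N$. By Proposition 3.1 and Lemma 3.3, it suffices to produce, at cost $O(N)$, a set $S$ such that
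$$S\supset\{k:x_k>6\},\qquad|S|+\sum_k\log^+x_k\lesssim N.\tag{3.2}$$

*Case 1: $\nu=-1/2$.* Here $\alpha=s$. Take $m=0$, $q=1$ and $u_k=\langle k\rangle/N$. By (3.1), $|\mathcal K|\lesssim N$ and $u_k^{2s}x_k\lesssim1$ on $\mathcal K$. Lemma 3.4 applies with $a=2s$.

*Case 2: $\nu>\max(-s,-1/2)$.* Keep these choices and set $a=2s+2(\nu\wedge s)=2\alpha-1>0$. By (3.1) and Lemma 3.2,
$$\sum_{k\in\mathcal K}u_k^ax_k\lesssim N^{-a}\epsilon^{-2}\sum_k\langle k\rangle^{2(\nu\wedge s)}J_k\lesssim N.$$
Lemma 3.4 applies again.

*Case 3: $-1/2<\nu\le-s$.* Let $K\asymp\epsilon^{-1/s}$ bound $\langle k\rangle$ on $\mathcal K$. Since $s+\nu\le0$,
$$\sum_{k\in\mathcal K}x_k\lesssim\epsilon^{-2}K^{-2s-2\nu}\sum_k\langle k\rangle^{2\nu}J_k\lesssim\epsilon^{2\nu/s}\asymp N.\tag{3.3}$$
The active frequencies may now be sparse, and listing them would cost $N\log N$. We locate them with $S_2$ instead, by Maurey's method.

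Let $m=\lceil N^{1-s}\rceil$ and $\zeta=C\log N/m$, with $C$ large. Draw $l_1,\dots,l_m$ independently from $\kappa$. By Lemma 3.2 and Markov's inequality, they are all bounded by $N^{1/s}$ with probability tending to one.

The variable $X_k=m^{-1}\sum_b|\hat g_{k+l_b}|^2$ is an average of independent $[0,1]$-valued variables with mean $J_k$. Thus
$$\mathbb Ee^{mX_k}\le e^{2mJ_k},\qquad\mathbb Ee^{-mX_k}\le e^{-mJ_k/2}.$$
By a union bound, we can fix $l_b$ with $|l_b|\le N^{1/s}$ such that $J_k/2-\zeta\le X_k\le2J_k+\zeta$ on $\mathcal K$.

Next draw $\varphi_1,\dots,\varphi_m$ from $g$, and round them to the grid of mesh $1/q$, where $q=\lceil m(K+N^{1/s})\rceil$. By Hoeffding's inequality and a union bound, some outcome satisfies
$$\Big|\frac1m\sum_ae^{-2\pi\mathrm ik\varphi_a}-\hat g_k\Big|^2\le\zeta\qquad\text{for all }|k|\le K+N^{1/s}.$$
For this outcome,
$$J_k/4-4\zeta\le\tilde J_k\le4J_k+4\zeta\qquad\text{on }\mathcal K.$$

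Take $S_1=\{k:\langle k\rangle\le N\}$. Since $\alpha\le1/2$, we have $r_k^2\gtrsim N^{2s-1}$ on $\mathcal K\setminus S_1$. Hence $4\zeta\le r_k^2/2$ there for $n$ large. Moreover $S_2\subset\mathcal K$. Outside $S_1$, we therefore have
$$x_k>6\ \Longrightarrow\ k\in S_2\ \Longrightarrow\ x_k>1/8.$$
Together with (3.3), this proves (3.2). The cost of Step 2 is $O(N+m\log q)=O(N)$. ∎

## 4. Lower bounds

### 4.1. Lower bound for a known shift law

**Lemma 4.1.** *Let $P,P'$ be two laws of the model with shapes in $\mathcal H_s(R)$. For any orthonormal family $(F_\iota)$ in $L^2(\mathbb W)$ of polynomials of degree at most two,*
$$\sum_\iota\Big|\int F_\iota\,d(P-P')\Big|^2\lesssim d_H^2(P,P').$$

*Proof.* A finite combination $F$ with $\|F\|_2=1$ satisfies $\|F\|_4\le3$ by hypercontractivity (see Appendix A). By the Cauchy–Schwarz inequality and (2.1),
$$\Big|\int F\,d(P-P')\Big|^2\le2\,d_H^2(P,P')\int|F|^2(p+p')\,d\mathbb W\lesssim d_H^2(P,P').$$
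We conclude by duality. ∎

**Proposition 4.1.** *For $n$ large, every $g\in\mathfrak M$ and every possibly randomised estimator $\hat P$, there is $\theta\in\mathcal H_s(R)$ under which*
$$d_H(\hat P,\mathbb P_{\theta,g})\ge c\,\epsilon_n(g)$$
*with probability at least $1/8$.*

*Proof.* Set $\epsilon=\epsilon_n(g)/2$ and $N=n\epsilon^2$, which tends to infinity by (2.3). We have $D(g,\epsilon)>N$, and the sets counted by $D$ are symmetric. So there exist $b\in\mathcal B_s$ and a set $V$ of positive integers such that
$$N/3\le|V|\le N,\qquad(b*|\hat g|^2)_k>\epsilon^2\langle k\rangle^{2s}\quad\text{for }k\in V.$$

**Point 1: a majorant stable under convolution.** Lemma 3.1 involves moments of all orders, whereas Lemma 4.1 involves only two. We choose a shape for which the two bounds agree, using a classical majorant series.

Let $a_k=\langle k\rangle^{-2s}/N$ on $V\cup(-V)$ and $a_k=0$ elsewhere. Set
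$$\bar b=\sum_{d\ge0}\frac1{(d+1)^2}\Big(\frac{a+b}6\Big)^{*d},\qquad\bar J=\bar b*|\hat g|^2.$$
We have $\sum_l\langle l\rangle^{2s}(a_l+b_l)/6\le1/2$, so (A.2) below gives $\sum_l\langle l\rangle^{2s}\bar b_l\lesssim1$. Moreover
$$\bar b_0\ge1,\qquad\bar b\ge(a+b)/24,\qquad\bar b*\bar b\le14\,\bar b.$$
The last bound follows from $\sum_{i=0}^d(i+1)^{-2}(d-i+1)^{-2}\le14(d+1)^{-2}$.

**Point 2: the hypercube.** Let $\eta>0$ be a small constant. For $\omega\in\{-1,1\}^V$, define
$$\theta^\omega_k=\frac{\eta\,\omega_k}{\sqrt{n\bar J_k}}\quad(k\in V),\qquad\theta^\omega_{-l}=\eta\sqrt{\bar b_l}\quad(l\ge0),$$
the other coefficients being zero. On $V$ we have $|\theta^\omega_k|^2\le24\eta^2a_k\le24^2\eta^2\bar b_k$. Hence $\mu\le C\eta^2\bar b$, and $\theta^\omega\in\mathcal H_s(R)$ for small $\eta$.

Since $\bar b^{*d}\le14^{d-1}\bar b$ for $d\ge1$, we also get $\kappa\le2\bar b$, and so $J\le2\bar J$, for small $\eta$. Write $P_\omega=\mathbb P_{\theta^\omega,g}$. If $\omega$ and $\omega'$ differ in one coordinate, Lemma 3.1 gives
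$$\chi^2(P_\omega,P_{\omega'})\le C\eta^2/n.$$
Fix $\eta$ so small that the two corresponding laws of the sample are within $1/4$ in total variation.

**Point 3: separation.** For $k\in V$ and $l\ge0$, the functions $y_ky_{-l}$ and $y_k\bar y_{-l}$ form an orthonormal family. Their means under $P_\omega$ are $\theta^\omega_k\theta^\omega_{-l}\hat g_{k-l}$ and $\theta^\omega_k\theta^\omega_{-l}\hat g_{k+l}$. Let $\mathrm{Ham}$ be the Hamming distance. By Lemma 4.1,
$$d_H^2(P_\omega,P_{\omega'})\gtrsim\sum_{k:\,\omega_k\ne\omega'_k}\frac1{n\bar J_k}\sum_{l\ge0}\bar b_l\big(|\hat g_{k-l}|^2+|\hat g_{k+l}|^2\big)\ge\frac{\mathrm{Ham}(\omega,\omega')}n.$$

Let $\hat\omega$ minimise $d_H(\hat P,P_\omega)$. Assouad's lemma [16, Theorem 2.12] gives an $\omega$ with $\mathbb E_\omega\mathrm{Ham}(\hat\omega,\omega)\ge3|V|/8$. Since $\mathrm{Ham}\le|V|$, we have $\mathrm{Ham}(\hat\omega,\omega)\ge|V|/4$ with probability at least $1/8$. On this event,
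$$2\,d_H(\hat P,P_\omega)\ge d_H(P_{\hat\omega},P_\omega)\gtrsim\epsilon.\qquad∎$$

This completes the proof of Theorem 2.2.

### 4.2. Least favourable shift laws

**Proof of the lower bounds in Theorem 2.1.** A draw from a posterior is a randomised estimator, and Proposition 4.1 is uniform in $g$. It therefore suffices to find, for each $n$, a law $g\in\mathfrak M_\nu(A)$ satisfying the hypothesis of (2.2).

If $\nu\ge s$, the uniform law works, by (2.3). In the other cases we take for $b$ the unit mass at $0$. If $\nu=-1/2$, a Dirac mass works, since then $|\hat g_k|=1$.

In the remaining cases we use
$$g=(1-\eta)\,\mathrm{Leb}+\eta\,F*\pi,$$
where $\eta$ is a small constant, $\pi\in\mathfrak M$, and $F$ is the Fejér kernel with coefficients $(1-|k|/(2K))_+$.

*The case $\max(-s,-1/2)<\nu<s$.* Take $K=N$, and let $\pi$ be the empirical measure of $q=\lceil N^{2\nu+1}\rceil$ independent uniform points. For $k\ne0$, we have $\mathbb E|\hat\pi_k|^2=1/q$ and $\mathbb E|\hat\pi_k|^4\le2/q^2$. By the Paley–Zygmund inequality, $|\hat\pi_k|^2\ge1/(2q)$ with probability at least $1/8$. So, with probability at least $1/16$, this holds for at least $N/16$ indices in $\{1,\dots,N\}$.

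By Markov's inequality, $\sum_{0<|k|\le2N}|k|^{2\nu}|\hat\pi_k|^2\lesssim1$ with probability at least $31/32$. Choose $\pi$ with both properties. For small $\eta$, we have $g\in\mathfrak M_\nu(A)$, and $|\hat g_k|^2\gtrsim N^{-2\alpha}\langle k\rangle^{2s}$ for at least $N/16$ indices.

*The case $-1/2<\nu\le-s$.* Take $q=\lceil N^{-1-1/(2\nu)}\rceil$, $K=qN$, and $\pi$ uniform on $q^{-1}\mathbb Z/\mathbb Z$. Then
$$\sum_{k\ne0}|k|^{2\nu}|\hat g_k|^2\lesssim\eta^2q^{2\nu}N^{2\nu+1}\le\eta^2.$$
At the $N$ frequencies $q,2q,\dots,Nq$, we have $|\hat g_k|\ge\eta/2$ and $\langle k\rangle^s\lesssim N^\alpha$. ∎

## 5. The price of an unknown shift law

We prove Theorem 2.3. Throughout this section, $L=\lceil(\log n)^{1/(2s+2)}\rceil$.

### 5.1. Upper bound

In the proof of Theorem 2.2 we paid $\log n$ for the position of each active frequency, and again for its coefficients. We now group positions into intervals and count coefficients only locally. The local count uses the following lemma, proved in Appendix B.

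**Lemma 5.1.** *Let $\Phi$ be a polynomial map of degree at most $d\ge1$ from $\mathbb R^v$ to a real Hilbert space, and let $0<\epsilon\le r$. Any $\epsilon$-separated subset of $\Phi(\mathbb R^v)$ contained in a ball of radius $r$ has at most $(Cdr/\epsilon)^{2v}$ points, where $C$ is absolute.*

**Point 1: the models.** Cut $\mathbb Z$ into the intervals $\{iL,\dots,iL+L-1\}$. For $\epsilon=2^{-j}\in[n^{-1/2},1]$, let $\mathcal S_\epsilon$ be the family of unions of at most $n\epsilon^2/\log n$ such intervals, each meeting $\{k:\langle k\rangle\le n^{1/(2s)}\}$. Then
$$\log|\mathcal S_\epsilon|\lesssim n\epsilon^2,\qquad|S|\lesssim n\epsilon^2/\sqrt{\log n}\quad\text{for }S\in\mathcal S_\epsilon.\tag{5.1}$$
Let $\Theta(S,\epsilon)$ be the set of $(\theta,g)\in\mathcal H_s(R)\times\mathfrak M$ such that $J_k\le\epsilon^2\langle k\rangle^{2s}$ outside $S$.

We claim that each $(\theta,g)$ belongs to some $\Theta(S,\epsilon)$, with $S\in\mathcal S_\epsilon$ and
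$$\epsilon\asymp L^{s+1/2}\epsilon_n(g).\tag{5.2}$$
For a small constant $c$, the sequence $b=cL^{-2s-1}\mathbf 1_{[-L,L]}*\kappa$ belongs to $\mathcal B_s$. Suppose that an interval contains some $k$ with $|k|\ge L$ and $J_k>\epsilon^2\langle k\rangle^{2s}$. Each $k'$ in that interval satisfies $\langle k'\rangle\le2\langle k\rangle$, so
$$(b*|\hat g|^2)_{k'}\ge cL^{-2s-1}J_k>c\,4^{-s}L^{-2s-1}\epsilon^2\langle k'\rangle^{2s}.$$
Take the constant in (5.2) large. Such intervals then contain at most $D(g,2\epsilon_n(g))\le4n\epsilon_n(g)^2$ integers in total. Adding the two intervals around the origin, we need at most
$$2+4n\epsilon_n(g)^2/L\le n\epsilon^2/\log n$$
intervals. Since $J_k\le1$, they all meet $\{\langle k\rangle\le n^{1/(2s)}\}$. This proves the claim.

**Point 2: polynomial approximation.** Let $(\theta,g)\in\Theta(S,\epsilon)$, and let $g_S$ be the trigonometric polynomial with coefficients $\hat g\mathbf 1_S$. Lemmas 3.1 and 3.2 give $\|p_{\theta,g}-p_{\theta\mathbf 1_S,g_S}\|_4\lesssim\epsilon$.

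Let $\Phi$ be the Taylor polynomial of $p_{\theta\mathbf 1_S,g_S}$ in $\theta$, of order $\lceil\log n\rceil$ at the origin. By (A.1) and the remark following it, the remainder has squared $L^4$ norm at most $\sum_{d>\log n}(6R^2)^d/d!\le1/n$. Hence
$$\|p_{\theta,g}-\Phi\|_4\lesssim\epsilon.\tag{5.3}$$
The map $\Phi$ is a polynomial of degree $O(\log n)$ in the $4|S|$ real coordinates of $(\theta_k,\hat g_k)_{k\in S}$.

**Point 3: comparison of distances.** Let $T=\exp(C\sqrt{\log n})$, with $C$ large. Apply (2.1) with $r=\pm(4+\sqrt{\log n})$. For any density $p$ of the model with shape in $\mathcal H_s(R)$, we get
$$\|p\,\mathbf 1_{p>T}\|_4+\|p^{-1}\mathbf 1_{p<1/T}\|_4\le1/n.$$
Splitting the integrals accordingly, we obtain, for two such densities and any function $F$,
$$\|p-p'\|_2\le2\sqrt T\,d_H(P,P')+2/n,\qquad\|F/\sqrt p\|_2\le\sqrt T\,\|F\|_2+\|F\|_4/n.\tag{5.4}$$

**Point 4: the prior.** In each $\Theta(S,\epsilon)$, take a maximal subset whose images under $\Phi$ are $\epsilon/T$-separated in $L^2(\mathbb W)$. It is finite by Lemma 5.1. Let $\mathcal N_\epsilon$ be the union of these subsets over $S\in\mathcal S_\epsilon$.

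If the true pair lies in $\Theta(S,\epsilon)$, some $\gamma^*\in\mathcal N_\epsilon$ satisfies $\|\Phi^0-\Phi^*\|_2\le\epsilon/T$. Write
$$p^0-p^*=(p^0-\Phi^0)+(\Phi^0-\Phi^*)+(\Phi^*-p^*),$$
and divide by $\sqrt{p^*}$. The outer terms have $L^2$ norm $O(\epsilon)$ by (5.3), (2.1) and Hölder's inequality. So does the middle term, by (5.4). Hence $\chi^2(P^0,P_{\gamma^*})\lesssim\epsilon^2$.

Now consider any $S$ and $\epsilon$. If a net point is within Hellinger distance $r$ of $P^0$, then $\|\Phi-p^0\|_2\lesssim T(r+\epsilon)$ by (5.3) and (5.4). By Lemma 5.1, the logarithm of the number of such points is
$$\lesssim|S|\log\big(C\,T^2(1+r/\epsilon)\log n\big)\lesssim|S|\big(\sqrt{\log n}+r/\epsilon\big).$$
By (5.1), $\mathcal N_\epsilon$ thus has at most $\exp(C_1n\epsilon^2+nr^2/16)$ points within distance $r$ of $P^0$.

Give each point of $\mathcal N_\epsilon$ the weight $w=e^{-(C_1+1)n\epsilon^2}$. Take the prior proportional to $w^4$ on the disjoint union of the $\mathcal N_\epsilon$. The total weight within distance $r$ of $P^0$ is $O(e^{nr^2/16})$, so Lemma 3.3 applies with $B=O(1)$. With $\epsilon$ as in (5.2), the risk of the posterior mean is
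$$\lesssim\epsilon^2\asymp L^{2s+1}\epsilon_n(g)^2\lesssim(\log n)^{\frac{2s+1}{2s+2}}\,\mathcal R_n(\{g\}),$$
by Theorem 2.2. ∎

### 5.2. Lower bound

Choose an integer $h$ with $h^{2+3s}\log^2h\asymp n$, and set
$$K=\lceil h^{3/2}\rceil,\qquad\varrho=\frac{c_0}{h\log h},\qquad\Delta^2=\varrho K^{-2s}\asymp\frac{h\log n}n.$$
Let $V\subset\{K+1,\dots,2K\}$ have $h$ elements. The Salem–Zygmund inequality [11, Chapter 6] provides signs such that $\sup_x|\sum_{v\in V}\pm\cos2\pi vx|\le C\sqrt{h\log K}$. For a small absolute constant $c_0$,
$$g_V(x)=1+2\sqrt\varrho\sum_{v\in V}\pm\cos2\pi vx$$
is therefore a probability density. For this law and any shape,
$$J_k=\kappa_k+\varrho\sum_{v\in V\cup(-V)}\kappa_{k-v}.\tag{5.5}$$

**Point 1: $V$ is unknown.** Take $\theta^V=\eta K^{-s}h^{-1/2}\mathbf 1_V$, which lies in $\mathcal H_s(R)$ for small $\eta$. Lemma 3.1 with $\theta'=0$, together with (5.5), gives
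$$\chi^2(\mathbb P_{\theta^V,g_V},\mathbb W)\lesssim\eta^2K^{-2s}\Big(\varrho+\frac1h\sum_{k>K}\kappa_k\Big)\lesssim\eta^2\Delta^2,$$
because $\sum_{k>K}\kappa_k\lesssim K^{-2s}$.

The mean of $y_k$ has modulus $\eta\Delta/\sqrt h$ on $V$ and vanishes elsewhere. By Lemma 4.1, two sets with $|V\cap V'|\le h/2$ give laws at distance $\gtrsim\eta\Delta$.

The proportion of sets sharing more than $h/2$ elements with a given one is at most $2^h(h/K)^{h/2}$. A greedy choice thus yields $e^{ch\log h}$ pairwise separated laws. The Kullback–Leibler divergence of each sample law from $\mathbb W^{\otimes n}$ is at most $C\eta^2h\log h$. For small $\eta$, Fano's lemma [16] shows that every estimator has risk $\gtrsim\Delta^2$ at some $(\theta^V,g_V)$.

**Point 2: $V$ is known.** Let $N=hL$ and $\epsilon=2^{-j}\asymp\Delta L^{-s-1/2}$, so that $n\epsilon^2\asymp N$. Set
$$u_k=\min\Big(\frac{\langle k\rangle}N,\ \min_{v\in V\cup(-V)}\frac{\langle k-v\rangle}L\Big).$$
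Then $\#\{k:u_k\le y\}\le6Ny$. Modify the prior of Section 2.3 by drawing $S$ with the inclusion probabilities $\frac12\min(1,u_k^{-2})$.

For $v\in V\cup(-V)$, we have
$$\frac{u_k}{\langle k\rangle}\le\frac{2\langle k-v\rangle}{LK}.$$
This follows from $u_k\le\langle k-v\rangle/L$ when $|k|\ge K/2$. Otherwise it follows from $u_k\le\langle k\rangle/N$ and $|k-v|\ge K/2$. Hence, for any $\theta\in\mathcal H_s(R)$, (3.1), (5.5) and Lemma 3.2 give
$$\sum_{k\in\mathcal K}\min(u_k^{2s},u_k^{4s})\,x_k\lesssim\epsilon^{-2}\big(N^{-4s}+\varrho h(LK)^{-2s}\big)\lesssim N.$$
Indeed, the first term is $h^{1-s}$ times a power of $\log h$, and the second is of order $hL$.

Lemma 3.4, Proposition 3.1 and Lemma 3.3 now yield
$$\mathcal R_n(\{g_V\})\lesssim\epsilon^2\asymp\Delta^2L^{-2s-1}.$$
Comparing with Point 1 proves the lower bound of Theorem 2.3. ∎

## 6. Concluding remarks

The rate for the law of a curve depends on both the shape and the shift law. For $\nu\le s$, the lower bounds come from the size of the coefficients $\hat g_k$. For $\nu\ge s$, they come from interactions between frequencies of the shape, which remain visible even under uniform shifts. This explains the saturation at $\alpha=2s+1/2$.

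Some questions remain open. Theorem 2.3 determines the price of adaptation exactly, but we have identified $\mathcal R_n(\{g\})$ itself only up to a power of $\log n$. We do not know whether $\mathcal R_n(\{g\})\asymp\epsilon_n(g)^2$ for every $g$. The Sobolev ball of order exactly $-1/2$, which our convention replaces by $\mathfrak M$, may carry a logarithmic correction. Finally, our priors are discrete and were designed for the proofs. We have no sampling algorithm for them, and we make no claim about the Dirichlet and Gaussian process priors of [5].

## Appendix A. Proofs of Lemmas 3.1 and 3.2

Let $U$ be the Ornstein–Uhlenbeck operator that multiplies the $d$-th Wiener chaos by $3^{-d/2}$. Nelson's hypercontractivity theorem [9, Chapter 5] states that $\|UF\|_4\le\|F\|_2$. We also have $UE_{\sqrt3a}=E_a$.

**Proof of Lemma 3.1.** For $\iota=((k_1,\sigma_1),\dots,(k_d,\sigma_d))\in(\mathbb Z\times\{\pm1\})^d$, let $\Sigma\iota=\sum_i\sigma_ik_i$. Let $\theta_\iota$ be the product of the $\theta_{k_i}$, each conjugated when $\sigma_i=-1$. Expand the identity
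$$\int E_aE_b\,d\mathbb W=\exp\sum_k(a_k\bar b_k+\bar a_kb_k)$$
in a power series, and integrate over the shifts. With Nelson's theorem, this gives
$$\|p_{\theta,g}-p_{\theta',g'}\|_4^2\le\|p_{\sqrt3\theta,g}-p_{\sqrt3\theta',g'}\|_2^2=\sum_{d\ge0}\frac{3^d}{d!}\sum_\iota\big|\theta_\iota\hat g_{\Sigma\iota}-\theta'_\iota\hat g'_{\Sigma\iota}\big|^2.\tag{A.1}$$
The part of $E_a$ that is homogeneous of degree $d$ in $a$ lies in the $d$-th chaos. So (A.1) remains true when all its members are restricted to a set of degrees.

Write
$$\theta_\iota\hat g_{\Sigma\iota}-\theta'_\iota\hat g'_{\Sigma\iota}=(\theta_\iota-\theta'_\iota)\hat g_{\Sigma\iota}+\theta'_\iota(\hat g-\hat g')_{\Sigma\iota}.$$
Since $\sum_{\Sigma\iota=k}|\theta'_\iota|^2\le\mu^{*d}_k$, the second part contributes $\lesssim\sum_k\kappa_k|\hat g_k-\hat g'_k|^2$.

For the first part, telescoping gives
$$|\theta_\iota-\theta'_\iota|^2\le d\sum_{i=1}^d|\theta_{k_i}-\theta'_{k_i}|^2\prod_{i'\ne i}|\theta_{k_{i'}}|^2.$$
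As $\mu$ and $|\hat g|^2$ are even, its contribution is
$$\lesssim\sum_{d\ge1}\frac{3^dd^2}{d!}\sum_k|\theta_k-\theta'_k|^2\big(\mu^{*(d-1)}*|\hat g|^2\big)_k.$$
The inequality $3^dd^2/d!\le3\cdot6^{d-1}/(d-1)!$ bounds this by a constant times $\sum_k|\theta_k-\theta'_k|^2J_k$.

Finally $\chi^2(P,P')\le\|p-p'\|_4^2\,\|1/p'\|_2$, and the last factor is bounded by (2.1). ∎

**Proof of Lemma 3.2.** The first claim holds because $\kappa$ is a probability and $\kappa_0\ge e^{-12R^2}$.

For any sequence $a\ge0$ and $d\ge1$, the bound $\langle l_1+\dots+l_d\rangle^{2s}\le d^{2s}\sum_i\langle l_i\rangle^{2s}$ gives
$$\sum_l\langle l\rangle^{2s}a^{*d}_l\le d^{2s+1}\Big(\sum_l\langle l\rangle^{2s}a_l\Big)^d.\tag{A.2}$$
Taking $a=\mu$ proves the moment bound on $\kappa$.

If $\nu\ge0$, set $\beta=\nu\wedge s$. Since $\langle k\rangle\le\langle l\rangle\langle k-l\rangle$,
$$\sum_k\langle k\rangle^{2\beta}J_k\le\Big(\sum_l\langle l\rangle^{2\beta}\kappa_l\Big)\Big(\sum_k\langle k\rangle^{2\beta}|\hat g_k|^2\Big)\lesssim1.$$

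If $\nu<0$, we use the positivity of $g$. For $x>0$, let $\mathsf P_x\ge0$ be the Poisson kernel with Fourier coefficients $e^{-x|k|}$. For every $l$,
$$\sum_ke^{-x|k|}|\hat g_{k+l}|^2=\iint\mathsf P_x(\tau-\tau')\,e^{-2\pi\mathrm il(\tau-\tau')}\,dg(\tau)\,dg(\tau')\le\sum_ke^{-x|k|}|\hat g_k|^2.$$
Integrating against $x^{-2\nu-1}e^{-x}dx/\Gamma(-2\nu)$ gives
$$\sum_k\langle k\rangle^{2\nu}|\hat g_{k+l}|^2\le\sum_k\langle k\rangle^{2\nu}|\hat g_k|^2\le1+A^2.$$
It remains to average over $l$ with the weights $\kappa_l$. ∎

## Appendix B. Proof of Lemma 5.1

Translate so that the ball is centred at $0$, and let $x_1,\dots,x_h$ be separated points. We may assume that $\log h\ge v$.

The vectors $(x_i,r)$ lie in a finite-dimensional Euclidean space. Their pairwise angles are at least $\epsilon/(2r)$, because the central projection from the unit spherical cap of angle $\pi/4$ to the hyperplane at height $r$ is $2r$-Lipschitz. A standard Gaussian linear form therefore gives opposite signs to a given pair with probability at least $\epsilon/(2\pi r)$.

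Take $m=\lceil4\pi(r/\epsilon)\log h\rceil$ independent forms. By a union bound, with positive probability they produce $h$ distinct sign patterns, with no zero entry.

Composed with $z\mapsto(\Phi(z),r)$, these forms are polynomials of degree at most $d$ in $v$ variables. Warren's theorem [18] states that $m\ge v$ such polynomials have at most $(4edm/v)^v$ strict sign patterns. Thus $y=(\log h)/v$ satisfies
$$y\le\log(Cdry/\epsilon)\le\log(Cdr/\epsilon)+y/2,$$
which is the claim. ∎
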